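\documentclass[12pt,a4paper]{scrartcl}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\edd}{\operatorname{ed}_d}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\FPT}{\mathsf{FPT}}

\title{A Short Proof of Canonisation Parameterized by Elimination Distance to Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elimination distance of a graph to degree $d$ is the number of rounds needed to bring its maximum degree down to $d$, when each round may remove one vertex from every component. A theorem of Bulian and Dawar~\cite{BD} states that, for fixed $d$, graph canonisation is $\FPT$ in this parameter. We give a short proof. We rank the vertices by repeatedly discarding those that have few disjoint paths to the vertices that remain, and then branch on the vertices of highest rank. Apart from maximum flow, the only result we rely on is the canonisation of bounded-degree graphs due to Babai and Luks.
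\end{abstract}

\section{Introduction}

The \emph{graph isomorphism problem} ($\GI$) asks whether two graphs differ only in the names of their vertices. The \emph{canonisation problem} asks for a renaming under which isomorphic graphs become identical. Both can be solved in polynomial time on graphs of bounded degree~\cite{Luks,BL}, with an exponent that grows with the degree. For some other parameters the exponent can be kept constant, so that the problems are fixed-parameter tractable ($\FPT$). This was shown for tree-depth by Bouland et al.~\cite{BDK} and for tree-width by Lokshtanov et al.~\cite{LPPS}. Bulian and Dawar~\cite{BD} combined tree-depth with bounded degree in a parameter they called \emph{elimination distance to degree $d$}. Their main theorem is that canonisation is $\FPT$ in this parameter for every fixed $d$.

We give a simpler proof of that theorem. The argument in~\cite{BD} describes the parameter by tree orders, and rearranges these orders in a sequence of lemmas to bound the tree-depth of an auxiliary graph, the torso. It then calls on three canonisation algorithms: those of Bouland et al.\ for bounded tree-depth, of Lindell~\cite{Lindell} for trees, and of Babai and Luks~\cite{BL} for bounded degree. Our proof needs no tree orders or torsos. Of the three algorithms it keeps only the last, which is the case of elimination distance $0$ in the theorem itself. It also avoids a faulty step in the arXiv version of~\cite{BD}, described at the end of Section~\ref{S:ranking}.

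To see what is needed, consider the obvious recursion. A disconnected graph is canonised one component at a time. In a connected graph we delete a vertex, record its neighbourhood in a colouring, and continue. For the result to be canonical, we must try every vertex from some isomorphism-invariant set of candidates. For the running time to be $\FPT$, both the number of candidates and the number of successive deletions must be bounded. In the case of tree-depth one can take the vertices whose deletion lowers the parameter, since there are boundedly many~\cite{BDK}. Bounds of this kind have since been proved for the splitter game~\cite{OPPT,FMS}. They fail for elimination distance to degree $d\geq 2$: if the centres of two large stars are joined by a long path, every vertex of the path lowers the parameter.

We choose the candidates differently. Suppose the elimination distance is at most $k$. Starting from all the vertices, we repeatedly keep just those that have more than $k+d$ disjoint paths to the set kept so far. Two observations drive the proof. First, nothing survives $k+1$ steps. Second, the last survivors in a connected graph lie on a tree of degree at most $k+d$, and such a tree meets an elimination in boundedly many vertices. Thus the step at which a vertex is discarded gives it an invariant rank, and the vertices of highest rank serve as candidates.

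The ingredients have precedents. The rule for discarding vertices is a parallel form, without a limit on path length, of Dvo\v{r}\'ak's greedy algorithm for admissibility. The passage from few disjoint paths to a tree of small degree is also in his paper~\cite[Section~3]{Dvorak}. Gajarsk\'y and McCarty~\cite{GM} use a closely related round-by-round ranking, at bounded radius, for classes of bounded tree rank. Our rankings are a variant of the generalised vertex-rankings of Zhou et al.~\cite{ZNN}. The threshold $k+d$, and the observation that the remaining vertices of degree above $d$ lie on or next to deleted vertices, come from~\cite{BD}. The recursion is standard, and in outline it is that of~\cite{BDK}. What we add is that these simple steps suffice for the theorem. All of them are proved below.

Section~\ref{S:prelim} fixes notation and Section~\ref{S:bounded} states the theorem of Babai and Luks. Section~\ref{S:ed} records the properties of elimination distance that we use. We construct the ranking in Section~\ref{S:ranking} and derive the main theorem from it in Section~\ref{S:canon}.

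\section{Preliminaries}
\label{S:prelim}

Graphs are finite, simple and undirected, and the input graph has $n\geq 1$ vertices. We write $\Delta(G)$ for the maximum degree of $G$, and $G\setminus X$ for the graph left after deleting the vertex set $X$. A \emph{neighbour} of a subgraph $C$ is a vertex outside $C$ that is adjacent to a vertex of $C$.

A \emph{coloured graph} is a pair $(G,c)$, where $c$ assigns to each vertex a natural number, written in binary. Isomorphisms of coloured graphs must preserve $c$. An uncoloured graph is treated as having all colours $0$. A coloured graph is \emph{numbered} if its vertex set is $\{1,\dots,|V(G)|\}$. We order numbered coloured graphs linearly, by comparing their encodings lexicographically.

A \emph{canonical form} assigns to each coloured graph in some class a numbered isomorphic copy, so that isomorphic coloured graphs are assigned the same copy. Canonisation is $\FPT$ in a parameter $k$ if a canonical form can be computed in time $f(k)$ times a fixed polynomial in the input size, with $f$ computable. Throughout, $d\geq 0$ is a fixed integer. Our polynomials may depend on $d$, but on nothing else.

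A \emph{fan} from a vertex $v$ to a set $X$ is a set of paths, each leading from $v$ to a vertex of $X\setminus\{v\}$, no two of which share a vertex other than $v$. Its \emph{size} is the number of paths. Note that a fan to $X$ is also a fan to any superset of $X$. The largest size of a fan can be found in polynomial time: join a new vertex $t$ to all of $X\setminus\{v\}$, and count internally disjoint paths from $v$ to $t$ by maximum flow.

\section{Canonisation of bounded-degree graphs}
\label{S:bounded}

\begin{theorem}[Babai and Luks~\cite{BL}]\label{T:BL}
For each fixed $b$, uncoloured graphs of maximum degree at most $b$ have a canonical form that is computable in polynomial time.
\end{theorem}

The extension to colours is well known, and we include a proof.

\begin{corollary}\label{C:BL}
Coloured graphs of maximum degree at most $d$ have a canonical form $F$ that is computable in polynomial time.
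\end{corollary}
\begin{proof}
Let $a_1<\dots<a_s$ be the colours that occur. To every vertex of colour $a_j$ attach three pendant paths, each with $j$ new vertices, and forget the colours. The resulting graph has at most $n+3n^2$ vertices and maximum degree at most $d+3$. Its old vertices are exactly those of degree at least $3$, and the pendant paths determine their colours. Canonise this graph by Theorem~\ref{T:BL}, restore the colours, remove the paths, and renumber the remaining vertices in increasing order. The outcome is a copy of the input that depends only on its isomorphism type.
\end{proof}

\section{Elimination distance to bounded degree}
\label{S:ed}

\begin{definition}[\cite{BD}]
The \emph{elimination distance to degree $d$} of $G$, written $\edd(G)$, is $0$ if $\Delta(G)\leq d$. Otherwise, it is $1+\min_{v}\edd(G\setminus\{v\})$ if $G$ is connected, and the maximum of $\edd(C)$ over the components $C$ of $G$ if it is not.
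\end{definition}

In the next lemma, $U_j$ is the set of vertices deleted in the first $j$ rounds of an elimination. These sets appear only in the analysis, and the algorithm never computes them.

\begin{lemma}\label{L:rounds}
Let $k\geq 1$ and $D=k+d$. If $\edd(G)\leq k$, then there are sets $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_k\subseteq V(G)$ such that:
\begin{enumerate}
\item[(a)] $G\setminus U_k$ has maximum degree at most $d$;
\item[(b)] for $j<k$, each component of $G\setminus U_j$ contains at most one vertex of $U_{j+1}$;
\item[(c)] for $j\leq k$, each component of $G\setminus U_j$ has at most $j$ neighbours in $G$;
\item[(d)] each connected subgraph $H$ of $G$ with $\Delta(H)\leq D$ contains at most $D^k$ vertices of $U_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $U_{j+1}$ from $U_j$ by adding, from each component of $G\setminus U_j$ with maximum degree above $d$, one vertex whose deletion lowers the elimination distance of that component. Then (b) holds, and $\edd(G\setminus U_j)\leq k-j$ by induction, which gives (a).

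A component of $G\setminus U_{j+1}$ lies in a component $C$ of $G\setminus U_j$. Each of its neighbours is either a neighbour of $C$ or the vertex of $U_{j+1}$ in $C$. So (c) follows by induction.

For (d), note that by (b) each component of $H\setminus U_j$ loses at most one vertex in round $j+1$, and so breaks into at most $D$ components. Hence $H\setminus U_j$ has at most $D^j$ components, and $H$ loses at most $D^j$ vertices in round $j+1$. The total loss is at most $\sum_{j<k}D^j\leq kD^{k-1}\leq D^k$.
\end{proof}

\section{A canonical ranking to bounded degree}
\label{S:ranking}

The aim now is to replace the sets $U_j$, which depend on choices, by something invariant. In return we allow a round to delete boundedly many vertices from each component, rather than one.

\begin{definition}
Let $h,m\geq 1$. An \emph{$(h,m)$-ranking} of $G$ is a map $\rho:V(G)\to\{0,\dots,h\}$ such that:
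\begin{enumerate}
\item[(R1)] the vertices of rank $0$ induce a graph of maximum degree at most $d$;
\item[(R2)] for $1\leq i\leq h$, each component of the graph induced by the vertices of rank at most $i$ has at most $m$ vertices of rank $i$.
\end{enumerate}
\end{definition}

Note that the restriction of an $(h,m)$-ranking to an induced subgraph is again an $(h,m)$-ranking.

Given any graph $G$ and any $k\geq 1$, put $D=k+d$ and define
\[
X_1:=V(G),\qquad
X_{i+1}:=\{v\in V(G)\mid \text{there is a fan of size $D+1$ from $v$ to $X_i$}\}.
\]
Thus $X_2$ consists of the vertices of degree greater than $D$. Since $X_2\subseteq X_1$, and a fan to a set is a fan to any superset, induction gives $X_1\supseteq X_2\supseteq X_3\supseteq\cdots$. Now let
\[
\rho_k(v):=
\begin{cases}
0, & \text{if $v\notin X_2$ and $v$ has at most $d$ neighbours outside $X_2$;}\\
\max\{i\leq k+1\mid v\in X_i\}, & \text{otherwise.}
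\end{cases}
\]
No choices are made here, so every isomorphism preserves $\rho_k$. Moreover, $\rho_k$ can be computed by at most $kn$ maximum flow computations.

We first show that each step confines the surviving vertices to one round fewer of any elimination.

\begin{lemma}\label{L:peel}
Suppose $\edd(G)\leq k$, and let $U_0,\dots,U_k$ be as in Lemma~\ref{L:rounds}. Then $X_i\subseteq U_{k+2-i}$ for $2\leq i\leq k+2$. In particular, $X_2\subseteq U_k$ and $X_{k+2}=\emptyset$.
\end{lemma}
\begin{proof}
By (a) and (c), a vertex outside $U_k$ has at most $d$ neighbours outside $U_k$ and at most $k$ inside it. So $X_2\subseteq U_k$.

For the inductive step, suppose $X_i\subseteq U_{j+1}$ with $0\leq j<k$. We show that $X_{i+1}\subseteq U_j$. Let $v\in X_i\setminus U_j$, and let $C$ be the component of $G\setminus U_j$ containing $v$. By (b), $v$ is the only vertex of $X_i$ in $C$. Every path of a fan from $v$ to $X_i$ therefore leaves $C$, and so contains a neighbour of $C$. By (c) the fan has size at most $j\leq D$, and so $v\notin X_{i+1}$. As $X_{i+1}\subseteq X_i$, the claim follows.
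\end{proof}

\begin{theorem}\label{T:ranking}
Let $k\geq 1$, $D=k+d$ and $m_k=(D+1)D^k$. If $\edd(G)\leq k$, then $\rho_k$ is a $(k+1,m_k)$-ranking of $G$.
\end{theorem}
\begin{proof}
Condition (R1) holds by the definition of rank $0$. For (R2), let $1\leq i\leq k+1$. Since $X_{k+2}=\emptyset$, the vertices of rank at most $i$ are those outside $X_{i+1}$. Let $C$ be a component of $G\setminus X_{i+1}$, and let $R$ be its set of vertices of rank $i$, which we may assume is non-empty.

Suppose $i=1$. Then $\Delta(C)\leq D$, so by (d) at most $D^k$ vertices of $C$ are in $U_k$. A vertex of $R$ has more than $d$ neighbours in $C$, so by (a) either it or one of these neighbours is in $U_k$. Hence $|R|\leq (D+1)D^k$.

Suppose $i\geq 2$. Let $T$ be a minimal subtree of $C$ containing $R$. All leaves of $T$ are in $R$, and $R\subseteq X_i$. If some vertex $v$ had degree greater than $D$ in $T$, we could follow $D+1$ of its edges out to leaves of $T$ and obtain a fan of size $D+1$ from $v$ to $X_i$. This is impossible, as $v\notin X_{i+1}$. So $\Delta(T)\leq D$. Since $R\subseteq X_2\subseteq U_k$, applying (d) to $T$ gives $|R|\leq D^k$.
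\end{proof}

\begin{remark}
It matters that rank $0$ is decided by degrees in $G\setminus X_2$ rather than in $G$. Take $d=2$ and let $G$ be a large wheel. Deleting the hub leaves a cycle, so $\edd(G)=1$, and $\rho_1$ gives rank $2$ to the hub and rank $0$ to the rim. However, every vertex of $G$ has degree greater than $d$. The $d$-degree torso of~\cite{BD}, which contains the subgraph induced by such vertices, is therefore the whole wheel, and wheels have unbounded tree-depth. So Theorem~6.6 in the arXiv version of~\cite{BD}, which bounds the tree-depth of the torso in terms of $k$ and $d$, does not hold as stated.
\end{remark}

\section{Canonisation parameterized by elimination distance to bounded degree}
\label{S:canon}

It remains to turn a ranking into a canonical form. Given a non-empty coloured graph $(H,c)$ with an $(h,m)$-ranking $\rho$, we compute a numbered coloured graph $K(H,c,\rho)$ by the first of the following rules that applies. Recursive calls use the restriction of $\rho$; ranks are never recomputed.

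\begin{enumerate}
\item If $\Delta(H)\leq d$, return the canonical form $F(H,c)$ of Corollary~\ref{C:BL}.
\item If $H$ is disconnected, compute $K$ for each component and sort the results. Return their disjoint union, numbered consecutively in the sorted order.
\item Otherwise, let $S$ be the set of vertices of highest rank in $H$. For each $v\in S$, colour $H\setminus\{v\}$ by
\[
c_v(u):=\begin{cases}2c(u)+1, & \text{if $uv\in E(H)$;}\\ 2c(u), & \text{otherwise,}\end{cases}
\]
and compute $K(H\setminus\{v\},c_v,\rho)$. Form $K_v$ from the result by adding a vertex with number $|V(H)|$ and colour $c(v)$, joining it to the old vertices of odd colour, and then replacing the colour $x$ of each old vertex by $\lfloor x/2\rfloor$. Return the least of the graphs $K_v$.
\end{enumerate}

\begin{proposition}\label{P:canon}
The coloured graph $K(H,c,\rho)$ is isomorphic to $(H,c)$. If some isomorphism from $(H,c)$ to $(H',c')$ carries $\rho$ to $\rho'$, then $K(H,c,\rho)=K(H',c',\rho')$. The computation takes time $m^{hm}$ times a polynomial in the input size.
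\end{proposition}
\begin{proof}
We prove the first two claims by induction on $|V(H)|$. The first is immediate for rules 1 and 2. In rule 3, the construction of $K_v$ undoes the deletion of $v$ and the recolouring, so every $K_v$ is isomorphic to $(H,c)$.

For the second, let $\varphi$ be the given isomorphism. The same rule applies to both inputs. In rule 1 the outputs agree because $F$ is a canonical form. In rule 2, $\varphi$ pairs up the components, so by induction the sorted lists agree. In rule 3, $\varphi$ maps $S$ onto the corresponding set $S'$. For each $v\in S$ it restricts to a rank-preserving isomorphism from $(H\setminus\{v\},c_v)$ to $(H'\setminus\{\varphi(v)\},c'_{\varphi(v)})$. By induction $K_v=K'_{\varphi(v)}$, and so the two minima agree.

We turn to the running time. When rule 3 applies, the current graph is connected and, by (R1), its highest rank is positive. So $|S|\leq m$ by (R2). In particular, when a branch of the recursion first deletes a vertex of rank $i$, at most $m$ vertices of that rank are present, and none is added later. Hence each branch uses rule 3 at most $hm$ times.

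If each branch starting from a call on $H$ uses rule 3 at most $t$ times, then there are at most $m^t|V(H)|$ such branches. This follows by induction on $|V(H)|$: rule 1 ends the branch, rule 2 partitions the vertices among its calls, and rule 3 makes at most $m$ calls, each with $t$ reduced by one. For an input with $n$ vertices, each branch has at most $n$ calls, so there are at most $m^{hm}n^2$ calls in all. Colours grow by at most $n$ bits, so each call takes polynomial time apart from its recursive calls.
\end{proof}

We can now prove the theorem of Bulian and Dawar. The algorithm is not told the value of the parameter.

\begin{theorem}\label{T:main}
For every fixed $d$, graph canonisation is $\FPT$ parameterized by elimination distance to degree $d$. More precisely, a canonical form of a coloured graph $(G,c)$ with $\edd(G)\leq k$, where $k\geq 1$, can be computed in time $2^{(k+d+1)^{O(k)}}$ times a polynomial in the input size.
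\end{theorem}
\begin{proof}
For $\ell=1,2,\dots$, compute $\rho_\ell$ and test whether it is an $(\ell+1,m_\ell)$-ranking of $G$. At the first $\ell$ for which it is, output $K(G,c,\rho_\ell)$.

By Theorem~\ref{T:ranking}, the search ends with $\ell\leq\max\{1,\edd(G)\}\leq\min\{k,n\}$. It takes polynomial time, since (R1) and (R2) can be checked directly. Isomorphic graphs stop at the same $\ell$, and every isomorphism preserves $\rho_\ell$. So by Proposition~\ref{P:canon} the output is a canonical form. The factor multiplying the polynomial in the running time is
\[
m_\ell^{(\ell+1)m_\ell}\leq m_k^{(k+1)m_k}\leq 2^{(k+d+1)^{O(k)}}. \qedhere
\]
\end{proof}

Comparing the canonical forms of two graphs gives the following.

\begin{corollary}
For every fixed $d$, $\GI$ is $\FPT$ parameterized by elimination distance to degree $d$.
\end{corollary}

\section{Conclusion}

We have reduced canonisation at bounded elimination distance to canonisation at bounded degree, using one ranking computed by maximum flow and one recursion. When $d=0$, rule 1 amounts to sorting colours. Since $\operatorname{ed}_0(G)$ is at most the tree-depth of $G$, the argument then gives an elementary proof of the tree-depth theorem of Bouland et al.

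Our running time is doubly exponential in $k$, because $m_k$ is exponential. For this ranking, exponential growth of $m_k$ cannot be avoided. If $d=0$ and $k\geq 3$, the complete binary tree with $k+1$ levels has elimination distance at most $k$, and $\rho_k$ gives rank $1$ to all its vertices. It would be interesting to know whether an equally simple rule achieves a dependence of $2^{k^{O(1)}}$.

\begin{thebibliography}{99}

\bibitem{BL}
L.~Babai and E.~M. Luks, \emph{Canonical labeling of graphs}, Proc. STOC 1983, pp.~171--183.

\bibitem{BDK}
A.~Bouland, A.~Dawar and E.~Kopczy\'nski, \emph{On tractable parameterizations of graph isomorphism}, Proc. IPEC 2012, pp.~218--230.

\bibitem{BD}
J.~Bulian and A.~Dawar, \emph{Graph isomorphism parameterized by elimination distance to bounded degree}, arXiv:1406.4718 (2014). Journal version: Algorithmica \textbf{75} (2016), 363--382. Our comparisons refer to the arXiv version.

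\bibitem{Dvorak}
Z.~Dvo\v{r}\'ak, \emph{Constant-factor approximation of the domination number in sparse graphs}, European J. Combin. \textbf{34} (2013), 833--840; arXiv:1110.5190.

\bibitem{FMS}
J.~Fuchser, N.~M\"ahlmann and S.~Siebertz, \emph{A note on constructive canonical splitter strategies in nowhere dense graph classes}, arXiv:2509.10062 (2025).

\bibitem{GM}
J.~Gajarsk\'y and R.~McCarty, \emph{On classes of bounded tree rank, their interpretations, and efficient sparsification}, Proc. ICALP 2024.

\bibitem{Lindell}
S.~Lindell, \emph{A logspace algorithm for tree canonization}, Proc. STOC 1992, pp.~400--404.

\bibitem{LPPS}
D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh, \emph{Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth}, SIAM J. Comput. \textbf{46} (2017), 161--189.

\bibitem{Luks}
E.~M. Luks, \emph{Isomorphism of graphs of bounded valence can be tested in polynomial time}, J. Comput. System Sci. \textbf{25} (1982), 42--65.

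\bibitem{OPPT}
P.~Ohlmann, M.~Pilipczuk, W.~Przybyszewski and S.~Toru\'nczyk, \emph{Canonical decompositions in monadically stable and bounded shrubdepth graph classes}, Proc. ICALP 2023; arXiv:2303.01473.

\bibitem{ZNN}
X.~Zhou, N.~Nagai and T.~Nishizeki, \emph{Generalized vertex-rankings of trees}, Inform. Process. Lett. \textbf{56} (1995), 321--328.

\end{thebibliography}

\end{document}
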